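\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand\KK{\mathbb K}
\newcommand\PP{\mathbb P}
\newcommand\QQ{\mathbb Q}
\newcommand\OO{\mathcal O}
\newcommand\EXPSPACE{\mathsf{EXPSPACE}}
\newcommand\PSPACE{\mathsf{PSPACE}}
\newcommand\genus{\mathtt{Genus}}
\newcommand\genusred{\mathtt{Genus}^{\mathrm{red}}}

\title{Computing the Hilbert Polynomial is $\EXPSPACE$-hard,\\
Even for Irreducible Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Computing the Hilbert Polynomial is $\EXPSPACE$-hard}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The Hilbert polynomial of a projective scheme records its dimension, its
degree and its arithmetic genus. It can be computed in exponential space,
and B\"urgisser and Lotz proved that computing it is $\PSPACE$-hard. We
close this gap: deciding whether the arithmetic genus is zero is already
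$\EXPSPACE$-complete. The lower bound holds in every characteristic, under
deterministic many-one reductions, and for equations of bounded degree. It
does not rely on nilpotent elements. The problem remains $\EXPSPACE$-hard
for the reduced variety cut out by the equations, even when this variety
is irreducible and its normalization is a projective space. We obtain the
same lower bound for computing sheaf cohomology and for testing flatness.
\end{abstract}

\section{Introduction}

The number of linearly independent forms of degree $k$ on a projective
variety is, for large $k$, a polynomial in $k$. This polynomial is one of
the basic invariants of algebraic geometry. Its leading term gives the
dimension and the degree, its constant term gives the arithmetic genus,
and it detects flatness in families~\cite{Har77}. Computer algebra systems
usually read it off a Gr\"obner basis~\cite{BS92}, and Gr\"obner bases can
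have doubly exponential size. For the dimension and the degree this cost
can be avoided, since both are computable in singly exponential time. In
this paper we ask whether it can be avoided for the whole polynomial.

\begin{definition}
Let $\KK$ be a field and $I$ a homogeneous ideal of
$S=\KK[x_0,\dots,x_n]$. The \emph{Hilbert function} of $I$ is
$H_I(k)=\dim_\KK (S/I)_k$. The \emph{Hilbert polynomial} $P_I$ is the
polynomial which agrees with $H_I$ for all large $k$. If $V\subseteq\PP^n$
is an algebraic set over the algebraic closure $\bar\KK$, we write $H_V$
and $P_V$ for the Hilbert function and polynomial of the ideal of all
forms vanishing on $V$.
\end{definition}

The scheme $X$ defined by $I$ has Euler characteristic
$\chi(\OO_X)=P_I(0)$ and arithmetic genus $(-1)^{\dim X}(P_I(0)-1)$. The
Hilbert polynomial can have exponentially long coefficients, so we state
our lower bounds for a yes-or-no question about its constant term.

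\begin{definition}
The input of the problem $\genus(\KK)$ is a list of homogeneous
polynomials generating an ideal $I$. The question is whether $P_I(0)=1$,
that is, whether the arithmetic genus is zero.

The problem $\genusred(\KK)$ has the same input. The question is whether
$P_V(0)=1$, where $V$ is the set of common zeros of the polynomials in
$\PP^n(\bar\KK)$.
\end{definition}

Our hard instances have small integer coefficients, so the lower bounds
make sense over any field. As usual, $\EXPSPACE$ is the class of problems
solvable in space $2^{N^{O(1)}}$ on inputs of size $N$.

Bayer and Stillman~\cite{BS92} observed that computing the Hilbert
polynomial is $\mathsf{NP}$-hard, already for monomial ideals.
Bach~\cite{Bac99} proved that computing sheaf cohomology on projective
space is $\#\mathsf P$-hard. The closest earlier work is that of
B\"urgisser and Lotz~\cite{BL07}, who raised both lower bounds to
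$\PSPACE$. They also reduced the case of smooth equidimensional complex
varieties, given by equations which satisfy the Jacobian criterion, to
counting the solutions of a polynomial system. That case is therefore
solvable in polynomial space. For general inputs the upper bound is
exponential space, and to our knowledge this gap has remained open.

Known results on neighboring problems point in both directions. Ideal
membership is $\EXPSPACE$-complete~\cite{MM82,May97}, but for homogeneous
ideals it is only $\PSPACE$-complete~\cite{May97}. Deciding whether
$P_I=0$ is the homogeneous Nullstellensatz, which was recently placed in
the counting hierarchy~\cite{AGS26}. We show that the Hilbert polynomial
is as hard as general ideal membership. In particular no algorithm
computes the arithmetic genus in polynomial space, and none does so in
singly exponential time unless $\mathsf{EXP}=\EXPSPACE$.

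\subsection*{Main Results and Proof Techniques}

Section~\ref{sec:upper} recalls the exponential space upper bound and
explains why homogenizing a hard instance of ideal membership does not
give a matching lower bound. We then prove three hardness results, each
built on the previous one.

In Section~\ref{sec:two} we show that it is $\EXPSPACE$-hard to decide
whether two ideals have the same Hilbert polynomial
(Theorem~\ref{thm:two}). As in~\cite{BL07}, we compare an ideal with the
ideal obtained by adding one element $u$. The difficulty is that
homogenization creates components at infinity, whose contribution we do
not control. We remove it by adding the multiples $u(x_i^2-x_0x_i)$ to
the smaller ideal. The two schemes can then differ only at points of the
Boolean cube. The main point is that for ideals coming from commutative
monoids, these points suffice to detect whether $u$ is a member.

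In Section~\ref{sec:one} we merge the two ideals into one and show that
$\genus(\KK)$ is $\EXPSPACE$-hard (Theorem~\ref{thm:scheme}). The
subtraction is carried out by taking a product with a conic.

The schemes of Section~\ref{sec:one} are far from reduced. In
Section~\ref{sec:var} we replace them by irreducible varieties, obtained
as linear projections of a Veronese variety (Theorem~\ref{thm:variety}).
The construction is a variant of the Rees-like algebras of McCullough and
Peeva~\cite{MP18}. We do not need generators for the prime ideals of these
varieties. It is enough to cut them out as sets, and this can be done
with explicit equations of degree at most~$4$.

\section{The Upper Bound and the Obstacle at Infinity}
\label{sec:upper}

The following upper bound is known. We include the short argument.

\begin{proposition}\label{prop:upper}
Let $\KK$ be $\QQ$ or a fixed finite field. The Hilbert polynomial of a
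homogeneous ideal can be computed in exponential space. In particular,
$\genus(\KK)\in\EXPSPACE$.
\end{proposition}

\begin{proof}
Let $I\subseteq\KK[x_0,\dots,x_n]$ be generated by $f_1,\dots,f_s$, of
degree at most $d$. In any characteristic, the Castelnuovo--Mumford
regularity of $I$ is at most $D=(2d)^{2^n}$~\cite{CS05}. Hence
$H_I(k)=P_I(k)$ for $k\ge D$. Since $\deg P_I\le n$, it is enough to
compute $H_I(D),\dots,H_I(D+n)$ and to interpolate.

The dimension of $I_k$ is the rank of the matrix whose rows are the
degree-$k$ products of a monomial with some $f_i$. For $k\le D+n$ this
matrix has doubly exponential size, and each entry can be recomputed on
demand in exponential space. The rank of a matrix is computable in space
polylogarithmic in its size~\cite{Mul87,Bor77}, which is exponential
space here. The interpolation involves only numbers of exponential length.
\qed
\end{proof}

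For the lower bounds we start from a problem on monoids. An element $v$ of
a commutative monoid $M$ \emph{divides} an element $u$, written $v\mid u$,
if $u=vw$ for some $w\in M$. The \emph{coverability problem} is the
following.
\begin{itemize}
\item[-] INPUT: a finite presentation of a commutative monoid $M$, and two
words $u$ and $v$ in the generators.
\item[-] QUESTION: does $v$ divide $u$ in $M$?
\end{itemize}
The next result is due to Koppenhagen and Mayr. Its hardness part comes
from the construction of Mayr and Meyer~\cite{MM82}.

\begin{theorem}[\cite{KM00}]\label{thm:cover}
The coverability problem for commutative monoids is $\EXPSPACE$-complete.
\end{theorem}

We may assume that $u$ and $v$ are generators, and that each relation has
one of the forms
\begin{equation}\label{eq:normal}
x_ix_j=x_k,\qquad x_i=x_j,\qquad x_i=1 .
\end{equation}
Indeed, adding a new generator together with a relation which defines it
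as $1$ or as a product of two older generators does not change the monoid.
By repeated squaring, polynomially many such additions give a name to each
word of the input.

Let $x_1,\dots,x_n$ be the generators. Let
$I\subseteq\KK[x_1,\dots,x_n]$ be generated by $v$ and by the binomials
$l-r$, where $l=r$ ranges over the relations. The quotient by the
binomials is the monoid algebra $\KK[M]$, which has $M$ as a basis. The
quotient by $I$ is $\KK[M]/v\KK[M]$. Therefore
\begin{equation}\label{eq:member}
u\in I\iff v\mid u .
\end{equation}

Let $\tilde I\subseteq S=\KK[x_0,\dots,x_n]$ be the ideal generated by $v$
and by the homogenized binomials
\begin{equation}
x_ix_j-x_0x_k,\qquad x_i-x_j,\qquad x_i-x_0 .
\end{equation}
One might hope that $u\in I$ iff $\tilde I$ and $\tilde I+(u)$ have the
same Hilbert polynomial. This fails on very small examples. Take three
generators $u,v,y$ and the single relation $vy=u$. Then $u\in I$, but
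$\tilde I=(v,x_0u)$ defines two lines in $\PP^3$, one of them at infinity.
Its Hilbert polynomial is $2k+1$, whereas that of $\tilde I+(u)=(u,v)$ is
$k+1$. Saturating with respect to $x_0$ would remove the extra line.
However, a saturation decides membership in $I$, so a reduction cannot
afford to compute it.

\section{The Hilbert Polynomial of an Ideal is $\EXPSPACE$-hard}
\label{sec:ideal}

Throughout this section $\KK$ is an arbitrary field, and $M$, $u$, $v$,
$I$ and $\tilde I$ are as above. By a \emph{binomial} we mean a difference
of two monomials.

\subsection{Comparing two ideals}
\label{sec:two}

Let $\mathfrak b=(x_1^2-x_1,\dots,x_n^2-x_n)$ be the ideal of the Boolean
cube. The next lemma shows that adding $u\mathfrak b$ to $I$ does not
change the answer to the membership question. This would be false for a
general ideal: over $\QQ$, take $u=x_1$ and $I=(x_1(x_1-2))$.

\begin{lemma}\label{lem:cube}
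We have $u\in I+u\mathfrak b$ iff $v\mid u$ in $M$.
\end{lemma}

\begin{proof}
If $v\mid u$, then $u\in I$ by~\eqref{eq:member}. Suppose now that $v$
does not divide $u$. Define a linear form $\varphi$ on $\KK[M]$ by its
values on the basis $M$:
\begin{equation}
\varphi(m)=\begin{cases}1&\text{if } m\mid u,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
No multiple of $v$ divides $u$, so $\varphi$ vanishes on $v\KK[M]$. We can
thus view $\varphi$ as a linear form on $\KK[x_1,\dots,x_n]$ which
vanishes on $I$.

Define a point $a\in\{0,1\}^n$ by $a_i=\varphi(ux_i)$. We claim that for
every $m\in M$ and every $i$,
\begin{equation}\label{eq:mult}
\varphi(umx_i)=a_i\,\varphi(um).
\end{equation}
If $um$ does not divide $u$, then neither does $umx_i$, and both sides are
zero. If $um$ divides $u$, then $um$ and $u$ divide each other, and so do
$umx_i$ and $ux_i$. Hence $umx_i\mid u$ iff $ux_i\mid u$, and both sides
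are equal to $a_i$. This proves the claim.

Since $\varphi(u)=1$, it follows from~\eqref{eq:mult} by induction on the
degree that $\varphi(ug)=g(a)$ for every monomial $g$, and by linearity
for every polynomial $g$. The elements of $\mathfrak b$ vanish at $a$.
Therefore $\varphi$ vanishes on $I+u\mathfrak b$ but not at $u$.
\qed
\end{proof}

The homogenized generators $q_i=x_i^2-x_0x_i$ of $\mathfrak b$ have no
common zero at infinity, in any characteristic. The same quadrics are used
in~\cite{GKP10} to exclude unwanted solutions of a homogeneous system. We
do not impose them on the whole scheme, which would make it
zero-dimensional. We impose them only on the multiples of $u$. Set
\begin{equation}\label{eq:AB}
A=\tilde I+(uq_1,\dots,uq_n),\qquad B=\tilde I+(u).
\end{equation}
These ideals are generated by monomials and binomials of degree at most
$3$, they are built in polynomial time, and $A\subseteq B$.

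\begin{lemma}\label{lem:const}
The difference $P_A-P_B$ is a constant $c\ge0$. Moreover, $c=0$ iff
$v\mid u$ in $M$.
\end{lemma}

\begin{proof}
The graded module $N=B/A$ has Hilbert function $H_A-H_B$. It is generated
by the class of $u$ and annihilated by $q_1,\dots,q_n$. As a
$\KK[x_0]$-module, it is thus generated by the products of $u$ with the
squarefree monomials in $x_1,\dots,x_n$. A finitely generated graded
$\KK[x_0]$-module is the direct sum of a graded free module, of some rank
$c$, and a module of finite dimension. Hence $\dim N_k=c$ for large $k$.

We have $c=0$ iff $N$ is annihilated by a power of $x_0$, that is, iff
$x_0^ku\in A$ for some $k$. This is equivalent to $u\in I+u\mathfrak b$.
In one direction we set $x_0=1$. In the other we homogenize an expression
of $u$ in terms of the generators of $I+u\mathfrak b$. The result now
follows from Lemma~\ref{lem:cube}.
\qed
\end{proof}

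In the example of Section~\ref{sec:upper} we get
$A=(v,\,x_0u,\,u^3,\,uy^2)$. The line at infinity has disappeared, and
$P_A=P_B=k+1$. Together with Theorem~\ref{thm:cover},
Lemma~\ref{lem:const} gives our first hardness result.

\begin{theorem}\label{thm:two}
For any field $\KK$, it is $\EXPSPACE$-hard to decide whether two
homogeneous ideals have the same Hilbert polynomial. This holds even if
the ideals are generated by monomials and binomials of degree at most $3$,
and one contains the other.
\end{theorem}

\subsection{A reduction to a single ideal}
\label{sec:one}

We do not know $P_A$ or $P_B$, but only their difference. To obtain a
many-one reduction to $\genus(\KK)$, we have to subtract one from the
other geometrically. Hilbert polynomials add under disjoint unions and
multiply under Segre products. A conic has Hilbert polynomial $2k+1$,
whose value at $k=-1$ provides the minus sign.

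\begin{lemma}\label{lem:sub}
From an instance of the coverability problem, one can build in polynomial
time a homogeneous ideal $J$, generated by monomials and binomials of
degree at most $3$, such that $P_J(-1)=0$ iff $v\mid u$.
\end{lemma}

\begin{proof}
Let $T=\KK[y_0,y_1,y_2]$, and let $S'$ be the polynomial ring in the
variables $z_{ij}$, where $0\le i\le n$ and $0\le j\le2$. The map
$z_{ij}\mapsto x_iy_j$ sends $S'$ onto the Segre ring
$\bigoplus_k S_k\otimes T_k$. Its kernel is generated by the $2\times2$
minors of the matrix $(z_{ij})$. Consider the ideal of the Segre ring
whose part of degree $k$ is
\begin{equation}
B_k\otimes T_k+S_k\otimes (y_0^2T)_k .
\end{equation}
It is generated by two families of elements:
\begin{itemize}
\item $f\mu$, where $f$ is one of the given generators of $B$ and $\mu$ is
a monomial of $T$ of the same degree as $f$;
\item $x_ix_jy_0^2$, for all $i$ and $j$.
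\end{itemize}
Each of them is the image of a monomial or a binomial of degree at most
$2$ in the $z_{ij}$. Let $B'\subseteq S'$ be generated by these lifts and
by the minors. Then $(S'/B')_k=(S/B)_k\otimes(T/y_0^2T)_k$, and so
$H_{B'}(k)=(2k+1)H_B(k)$.

Let $J$ be the ideal of $S\otimes S'$ generated by $A$, by $B'$, and by
all products of a variable of $S$ with a variable of $S'$. For $k\ge1$,
the part of degree $k$ of the quotient is $(S/A)_k\oplus(S'/B')_k$.
Therefore
\begin{equation}
P_J(k)=P_A(k)+(2k+1)P_B(k).
\end{equation}
In particular $P_J(-1)=P_A(-1)-P_B(-1)=c$, and we conclude by
Lemma~\ref{lem:const}.
\qed
\end{proof}

From now on we rename the variables, so that $J$ is an ideal of
$S=\KK[x_0,\dots,x_m]$.

\begin{theorem}\label{thm:scheme}
For any field $\KK$, the problem $\genus(\KK)$ is $\EXPSPACE$-hard under
deterministic polynomial-time many-one reductions. This holds even for
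ideals generated by monomials and binomials of degree at most $4$ whose
zero set is a hyperplane.

If $\KK$ is $\QQ$ or a finite field, $\genus(\KK)$ is
$\EXPSPACE$-complete.
\end{theorem}

\begin{proof}
Let $t$ be a new variable, and let $J^+\subseteq S[t]$ be generated by
$t^2$ and $tJ$. Its zero set is the hyperplane $t=0$. Since
$S[t]/J^+=S\oplus(S/J)\,t$, we have
\begin{equation}
P_{J^+}(k)=\binom{k+m}{m}+P_J(k-1).
\end{equation}
Hence $P_{J^+}(0)=1+P_J(-1)$, which is equal to $1$ iff $v\mid u$ by
Lemma~\ref{lem:sub}. The upper bound is Proposition~\ref{prop:upper}.
\qed
\end{proof}

\section{The Case of Irreducible Varieties}
\label{sec:var}

Theorem~\ref{thm:scheme} is somewhat misleading from a geometric point of
view. The variety is a hyperplane, and all the difficulty lies in the
embedded components. One could hope that the Hilbert polynomial of the
variety itself is easier to compute, just as radical membership is easier
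than ideal membership. We now show that it is not. Instead of attaching
$S/J$ to a projective space as a module of nilpotent functions, we delete
it from the functions of a projective space.

\begin{lemma}\label{lem:pinch}
Let $J\subseteq S=\KK[x_0,\dots,x_m]$ be generated by forms of degree at
most $3$. One can build in polynomial time a system of homogeneous
equations of degree at most $4$ whose zero set $V$ has the following
properties.
\begin{itemize}
\item[(i)] $V$ is the image of a bijective birational morphism
$\psi\colon\PP^{m+1}\to V$. In particular, $V$ is irreducible.
\item[(ii)] $P_V(k)=\binom{4k+m+1}{m+1}-P_J(4k-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Hilbert functions do not change under extension of the ground field, so we
argue over $\bar\KK$. Multiplying the generators of $J$ by monomials, we
obtain cubic forms $f_1,\dots,f_s$ which span $J_3$. They generate $J$ in
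all degrees $\ge3$. Let $t$ be a new variable, and consider the following
forms of degree $4$ in $x_0,\dots,x_m,t$:
\begin{itemize}
\item the monomials $\mu=x^\alpha t^j$ with $|\alpha|+j=4$ and $j\ne1$;
\item the forms $f_1t,\dots,f_st$.
\end{itemize}
There are polynomially many of them. They include $t^4$ and all the
$x_i^4$, so they define a morphism $\psi$ from $\PP^{m+1}$ to a projective
space with coordinates $y_\mu$ and $w_1,\dots,w_s$. Let $V$ be its image,
which is closed and irreducible. We single out the coordinates
\begin{equation}
\tau=y_{t^4},\qquad \xi_i=y_{x_it^3},\qquad
\pi_i=y_{x_i^4},\qquad \eta_{il}=y_{x_i^3x_l}.
\end{equation}
The set $t\ne0$ is the preimage of the set $\tau\ne0$, and there $\psi$ is
inverted by $x_i/t=\xi_i/\tau$. On the hyperplane $t=0$, $\psi$ is the
Veronese embedding. Thus $\psi$ is bijective and birational onto $V$,
which is~(i).

\medskip
Let us compute the Hilbert function of $V$. If $L$ is the span of the
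forms above, then $H_V(k)=\dim L^k$, where $L^k$ is the span of the
products of $k$ elements of $L$. We claim that for $k\ge1$,
\begin{equation}\label{eq:Lk}
L^k=S_{4k}\ \oplus\ J_{4k-1}\,t\ \oplus\ \bigoplus_{j=2}^{4k}S_{4k-j}\,t^j .
\end{equation}
The space $L$ is graded by the degree in $t$, so we can treat each degree
$j$ separately. For $j=0$ we get $(S_4)^k=S_{4k}$. A product of degree $1$
in $t$ has one factor in $J_3t$ and all its other factors in $S_4$. These
products span $J_3S_{4k-4}\,t=J_{4k-1}\,t$. Finally, let $2\le j\le4k$ and
$r=\lceil j/4\rceil$. Then $r\le k$ and $2r\le j\le4r$, so $j$ is a sum of
$r$ integers from $\{2,3,4\}$, and hence a sum of $k$ integers from
$\{0,2,3,4\}$. Every monomial of $S_{4k-j}\,t^j$ is therefore a product of
$k$ monomials of $L$. This proves~\eqref{eq:Lk}. It follows that $L^k$ has
codimension $H_J(4k-1)$ in $S[t]_{4k}$, which is~(ii).

\medskip
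It remains to give equations for $V$. Every monomial of $f_i^2t^2$ is the
product of a monomial of $S_4$ and a monomial of $S_2t^2$. We can thus
write down a quadratic form $Q_i$ in the $y_\mu$ which becomes $f_i^2t^2$
under the substitution $y_\mu=\mu$, and in which every term has a factor
$y_\mu$ with $t^2\mid\mu$. Our system consists of the following equations,
where $\mu=x^\alpha t^j$ ranges over the monomials of the list above:
\begin{align}
y_\mu^4&=\tau^j\prod_l\pi_l^{\alpha_l}
  &&\text{for all }\mu,\label{e1}\\
y_\mu\tau^3&=\tau^j\prod_l\xi_l^{\alpha_l}
  &&\text{for all }\mu,\label{e2}\\
y_\mu\pi_i^3&=\prod_l\eta_{il}^{\alpha_l}
  &&\text{for }j=0\text{ and }0\le i\le m,\label{e3}\\
w_i\tau^2&=f_i(\xi_0,\dots,\xi_m)
  &&\text{for }1\le i\le s,\label{e4}\\
w_i^2&=Q_i
  &&\text{for }1\le i\le s.\label{e5}
\end{align}
They are homogeneous of degree at most $4$, and substituting $y_\mu=\mu$
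and $w_i=f_it$ shows that they hold on $V$.

Conversely, consider a nonzero solution. Suppose first that $\tau\ne0$,
and scale so that $\tau=1$. By~\eqref{e2} and~\eqref{e4}, the solution is
$\psi(\xi_0:\dots:\xi_m:1)$.

Suppose now that $\tau=0$. By~\eqref{e1}, $y_\mu=0$ whenever $j\ge2$. Then
each $Q_i$ vanishes, and~\eqref{e5} gives $w_i=0$. Some $\pi_i$ is
nonzero, since otherwise~\eqref{e1} would force all the coordinates to
vanish. Scale so that $\pi_i=1$. By~\eqref{e3}, the solution is
$\psi(\eta_{i0}:\dots:\eta_{im}:0)$. The zero set of the system is
therefore exactly $V$.
\qed
\end{proof}

The homogeneous coordinate ring of $V$ is the fourth Veronese subring of
$S[Jt,t^2,t^3]$. The ring $S[Jt,t^2]$ was introduced in~\cite{MP18} to
transfer large regularity from arbitrary ideals to prime ideals. The
defining ideals of such rings involve the syzygies of $J$, which can have
doubly exponential degree. This is why we use only set-theoretic
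equations.

\begin{theorem}\label{thm:variety}
For any field $\KK$, the problem $\genusred(\KK)$ is $\EXPSPACE$-hard
under deterministic polynomial-time many-one reductions. This holds even
if the equations have degree at most $4$ and define an irreducible variety
whose normalization is a projective space.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:pinch} to the ideal $J$ of Lemma~\ref{lem:sub}. The
morphism $\psi$ is finite and birational, so it is the normalization of
$V$. We have $P_V(0)=1-P_J(-1)$, which is equal to $1$ iff $v\mid u$.
\qed
\end{proof}

In Theorems~\ref{thm:scheme} and~\ref{thm:variety} the degree can be
lowered to $2$ by applying the fourth Veronese embedding. The image is
defined by the Veronese quadrics together with linear forms, the size of
the system grows polynomially, and the Hilbert polynomial $P(k)$ becomes
$P(4k)$, which has the same constant term.

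The same constructions apply to two related problems. The first two items
below strengthen the lower bounds of~\cite{Bac99,BL07} for sheaf
cohomology.

\begin{corollary}
Over any field, the following problems are $\EXPSPACE$-hard, the first two
under reductions which make two queries:
\begin{itemize}
\item[(i)] computing $\dim H^0(X,\OO_X)$ for a projective scheme $X$;
\item[(ii)] computing $\dim H^1(V,\OO_V)$ for an irreducible projective
variety $V$ given by set-theoretic equations;
\item[(iii)] deciding whether a closed subscheme of
$\PP^n\times\mathbb A^1$ is flat over $\mathbb A^1$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $X_A$ and $X_B$ be the schemes defined by the ideals~\eqref{eq:AB}. By
Lemma~\ref{lem:const}, the kernel of $\OO_{X_A}\to\OO_{X_B}$ has finite
support and dimension $c$. It has no higher cohomology, so for every
integer $k$,
\begin{equation}\label{eq:h0}
\dim H^0(X_A,\OO(k))-\dim H^0(X_B,\OO(k))=c .
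\end{equation}
Taking $k=0$ gives~(i).

Let $V$ be the variety which Lemma~\ref{lem:pinch} associates with an
ideal $J$, and let $X$ be the scheme defined by $J$. By~\eqref{eq:Lk}, the
cokernel of $\OO_V\to\psi_*\OO_{\PP^{m+1}}$ is the sheaf associated with
$\bigoplus_k(S/J)_{4k-1}$. This is the direct image of $\OO_X(-1)$, with
$X$ placed in the hyperplane $t=0$. Both $V$ and $\PP^{m+1}$ have only
constant global functions, and $H^1(\PP^{m+1},\OO)=0$. The long exact
sequence gives $\dim H^1(V,\OO_V)=\dim H^0(X,\OO(-1))$. Applying this to
$J=A$ and $J=B$, we obtain~(ii) from~\eqref{eq:h0} with $k=-1$.

For~(iii), let $\lambda$ be the coordinate of $\mathbb A^1$ and consider
the ideal generated by $A$ and $\lambda u$. The fiber at $\lambda=0$ is
$X_A$, and all the other fibers are defined by $B$. A projective family
over an integral Noetherian base is flat iff the Hilbert polynomial of its
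fibers is constant \cite[Theorem III.9.9]{Har77}. Here this means that
$c=0$.
\qed
\end{proof}

\section{Final Remarks}

For ideals, the upper and lower bounds now match. For $\genusred(\KK)$ we
have proved only the lower bound. The varieties of
Theorem~\ref{thm:variety} are simple from the topological point of view:
over $\mathbb C$ they are homeomorphic to a projective space. Their
dimension and degree are also known in advance, so the whole difficulty
lies in the lower coefficients of the Hilbert polynomial.

It remains to locate the boundary between these varieties and the smooth
ones, for which polynomial space suffices~\cite{BL07}. Our proof leaves
two natural cases open. The first is that of normal varieties, since our
construction stores all the information in the failure of normality. The
second is that of an input which is promised to generate a prime ideal,
since our equations are only shown to generate an ideal with prime
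radical. We do not know whether the Hilbert polynomial can be computed in
polynomial space in either case.

\end{document}
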